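# Exact Density of States and Tail States of non-Hermitian Disordered Wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** *The density of complex eigenvalues of a wire with real and imaginary random potentials is determined exactly, for any number of isotropically coupled channels, with or without reciprocity. It is a derivative of the free energy of a Coulomb gas confined to a circular arc. For thick wires we obtain the tail of the spectrum, including its prefactor, without assuming that the imaginary potential is weak. In the diffusive limit the exponent agrees with the instanton action of Marchetti and Simons when reciprocity is broken, and is half as large for complex symmetric operators. At the edge of the support, where the instanton approximation fails, the profile is the third logarithmic derivative of the Tracy–Widom distribution. Finally, we follow the spectrum into the Anderson localized regime.*

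## 1 Introduction

Random non-Hermitian operators describe pinned flux lines, waves in media with gain and loss, and classical relaxation in disordered environments [1,2]. Mean-field theory confines their eigenvalues to a sharply bounded region of the complex plane. Rare configurations of the disorder place eigenvalues outside this region, and these `tail states' include the most strongly amplified modes of the system.

Following Izyumov and Simons [3], Marchetti and Simons [4] identified tail states with instantons of a supersymmetric σ-model. Let $\tau$ and $\tau_n$ be the scattering times of the real and imaginary potentials, $D$ the diffusion constant, and $\nu_0$ the density of states (DoS) of the clean system. Write $z=x+iy$ and $\kappa=y\tau_n$. The mean-field DoS equals $\nu_{\rm mf}=\nu_0\tau_n/2$ for $|\kappa|<1$. For $\kappa>1$, in a quasi one-dimensional geometry, they found

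$$
\nu(z)\sim e^{-S_{\rm inst}},\qquad S_{\rm inst}=4\pi\nu_0\sqrt{\frac{2D}{\tau_n}}\left[\kappa\arctan\sqrt{\kappa-1}-\sqrt{\kappa-1}\right]. \tag{1}
$$

This is a saddle-point estimate with exponential accuracy. It requires $\tau\ll\tau_n$, and it fails both near $\kappa=1$ and when Anderson localization becomes important.

Other kinds of tail state have since been examined [5], and the field theory has been extended to all symmetry classes [6]. Exact densities are known in zero dimensions [7] and for a single channel [8]. For multichannel wires, exact results concern Hermitian disorder. With *uniform* absorption the reflection eigenvalues form a Laguerre ensemble [9], and such stationary distributions determine the real DoS [10]. Very recently the Hermitian multichannel white-noise Schrödinger operator has been solved, including its Lifshitz tail and band edge [11]. We know of no corresponding solution for a *random* imaginary potential.

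The aim of this paper is to supply one. Our main result, Eq. (14), gives the complex DoS for any number of channels. From it we derive the full asymptotic form of the tail, Eq. (25), and the profile of the edge, Eq. (31). The solution also shows that (1) is too large by a factor of two in the complex symmetric class, for which it was first proposed.

In section 2 we derive the exact DoS. Section 3 treats the tail and compares it with the instanton theory. Section 4 deals with the edge and with the effect of localization, and section 5 concludes.

## 2 Transfer Matrix Theory of the non-Hermitian Wire

### 2.1 Background: Model and Symmetry

We use the standard isotropic model of a wire with $N$ channels, whose Hermitian version reduces at large $N$ to the one-dimensional σ-model [12]. With $\hbar=v_F=1$,

$$
\hat H=-i\sigma_3\partial_r+W(r)+iV(r),\qquad 0<r<L. \tag{2}
$$

The operator acts on $\psi=(\psi_+,\psi_-)\in\mathbb C^N\oplus\mathbb C^N$, with $\psi_+=\psi_-$ at both ends. The potentials are independent Hermitian Gaussian white noises of zero mean, understood in the Stratonovich sense. The covariance of $W$ is

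$$
\langle W_{ab}(r)W_{cd}(r')\rangle=w\,\delta(r-r')\,[\delta_{ad}\delta_{bc}+\epsilon\,\delta_{a\bar c}\delta_{b\bar d}],\qquad \epsilon=\frac2\beta-1, \tag{3}
$$

where $\bar a$ is channel $a$ with its direction reversed. The covariance of $V$ has $v$ in place of $w$. In terms of the parameters above,

$$
w=\frac1{2N\tau},\qquad v=\frac1{2N\tau_n},\qquad \nu_0=\frac N\pi,\qquad D=\tau .
$$

For $\beta=2$ the operator has no symmetry, and belongs to class AIII in the scheme of Ref. [4]. For $\beta=1$ it is reciprocal, $\hat H^{\mathsf T}=\sigma_1\hat H\sigma_1$, and so is complex symmetric in a suitable basis. This is class CI, the class of the imaginary scalar potential.

We assume only that $\tau<\tau_n$, and define

$$
b=\sqrt{\frac{\tau_n-\tau}{2\tau}},\qquad \Theta=4\arctan b,\qquad s=\frac{\beta N\kappa}{2b},\qquad g=\frac{2N}{\sqrt{1+b^2}} . \tag{4}
$$

For $\tau\ll\tau_n$, the parameter $g\simeq2\pi\nu_0\sqrt{2D/\tau_n}$ measures the conductance of a segment of length $\sqrt{D\tau_n}$.

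Let $\Psi$ be the $2N\times N$ matrix solution of $\hat H\Psi=z\Psi$ with $\Psi_\pm(0)=\mathbb I$. It obeys

$$
d\Psi=\sigma_3\,[(ix-y)\,dr+dV-i\,dW]\circ\Psi . \tag{5}
$$

The eigenvalues of $\hat H$ are the zeros of the entire function $\mathcal D(z)=\det[\Psi_+(L)-\Psi_-(L)]$.

The plane spanned by the columns of $\Psi$ diffuses on a compact connected manifold $\mathcal M$. For $\beta=2$ this is the Grassmannian, and for $\beta=1$ it is the submanifold $\Psi^{\mathsf T}\sigma_2\Psi=0$. The noise in (5) spans $gl(2N,\mathbb C)$ or $sp(2N,\mathbb C)$ respectively, and the corresponding group acts transitively on $\mathcal M$. The diffusion is therefore elliptic. It is ergodic, with a unique stationary law, and its density is bounded for $r\ge1$, locally uniformly in $z$.

### 2.2 Stationary Distribution

Define $A=\Psi^\dagger\sigma_3\Psi$ and $B=\Psi^\dagger\Psi$, and let $\mu_j\in[-1,1]$ be the eigenvalues of $B^{-1}A$. The Itô correction to (5) is a constant multiple of $\Psi$. We remove it by a rescaling which does not depend on $z$. Then

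$$
\begin{aligned}
dA&=2\Psi^\dagger dV\,\Psi-[2yB+\epsilon(w+v)A]\,dr,\\
dB&=\Psi^\dagger\big(\{dV,\sigma_3\}+i[dW,\sigma_3]\big)\Psi+[(w+v)(2N+\epsilon)B-2yA]\,dr .
\end{aligned} \tag{6}
$$

The diffusion is invariant under unitary rotations $\Psi_\pm\mapsto u_\pm\Psi_\pm$, with $u_-=u_+^*$ when $\beta=1$. Using these rotations and a change of basis of the columns, we may take $\Psi_\pm=\operatorname{diag}\sqrt{(1\pm\mu_j)/2}$ at any given point. There $B=\mathbb I$ and $A=\operatorname{diag}\mu_j$. Eq. (3) gives, per unit length,

$$
\begin{aligned}
\langle dA_{jk}\,dA_{kj}\rangle&=4v+4\epsilon v\,\delta_{jk}(1-\mu_j^2),\\
\langle dA_{jk}\,dB_{kj}\rangle&=2v(\mu_j+\mu_k),\\
\langle dB_{jk}\,dB_{kj}\rangle&=2(w+v)-2(w-v)\mu_j\mu_k+2\epsilon(w-v)\,\delta_{jk}(1-\mu_j^2).
\end{aligned} \tag{7}
$$

Diagonal elements with different $j$ are uncorrelated.

Set $E_{jk}=dA_{jk}-\mu_j\,dB_{jk}$. Second-order perturbation theory for $\det(A-\mu B)=0$ gives

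$$
d\mu_j=E_{jj}-E_{jj}\,dB_{jj}+\sum_{k\ne j}\frac{|E_{jk}|^2}{\mu_j-\mu_k}.
$$

With $\chi_j=2v+(w-v)\mu_j^2=2v(1+b^2\mu_j^2)$, the required averages are

$$
\begin{aligned}
\langle E_{jj}\rangle&=-2y(1-\mu_j^2)-2(w+v)(N+\epsilon)\mu_j, &
\langle E_{jj}^2\rangle&=\tfrac4\beta\,\chi_j(1-\mu_j^2),\\
\langle E_{jj}\,dB_{jj}\rangle&=-\tfrac4\beta(w-v)\mu_j(1-\mu_j^2), &
\langle|E_{jk}|^2\rangle&=2\chi_j(1-\mu_j\mu_k)\quad(k\ne j).
\end{aligned}
$$

Collecting terms, the drift of $\mu_j$ is

$$
2(1-\mu_j^2)\Big[\sum_{k\ne j}\frac{\chi_j}{\mu_j-\mu_k}-y-(N-1)(w-v)\mu_j\Big]-\frac4\beta\,\mu_j\chi_j . \tag{8}
$$

The model is solvable because this drift has gradient form. Direct differentiation shows that the generator is

$$
\mathcal L=\frac2\beta\sum_j\frac1P\,\partial_j\,\chi_j(1-\mu_j^2)P\,\partial_j,\qquad
P\propto\prod_{j<k}|\mu_j-\mu_k|^\beta\prod_j\frac{e^{-2s\arctan b\mu_j}}{(1+b^2\mu_j^2)^{1+\beta(N-1)/2}} . \tag{9}
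$$

To confirm that $P$ is the stationary law, take the rotation-invariant measure on $\mathcal M$ under which $\mu$ has density $P$. It suffices to test stationarity on polynomials in the projector onto the plane. After averaging over rotations, such a polynomial becomes a symmetric polynomial $f(\mu)$. Then $\int P\,\mathcal Lf=0$, because $1-\mu_j^2$ vanishes at both ends of the interval.

Finally, substitute $\theta_j=\Theta/2+2\arctan b\mu_j$. The algebraic weight in (9) is absorbed exactly, and the stationary law becomes the Gibbs measure with partition function

$$
Z_N(s,\Theta)=\int_{[0,\Theta]^N}d^N\theta\;e^{-s\sum_j\theta_j}\prod_{j<k}\big|e^{i\theta_j}-e^{i\theta_k}\big|^\beta . \tag{10}
$$

This is a gas of $N$ charges on an arc of length $\Theta$, pushed towards one end by a uniform force $s$. The density of charges at the other end is $\rho=\partial_\Theta\ln Z_N$.

### 2.3 Complex Density of States

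To pass from the gas to the spectrum we use Thouless' relation between the DoS and the growth of solutions [13,8]. Write $m_k=\sum_j\mu_j^k$. By (6) and (7), the process $\frac12\ln\det B$ has bounded noise coefficients and drift

$$
\gamma(\mu)=-ym_1+\tfrac12(w-v)(m_1^2+\epsilon m_2)+\text{const}.
$$

Throughout this subsection, `const' is independent of $\mu$ and $z$. By ergodicity, $(2L)^{-1}\ln\det B$ converges in the mean to $\Lambda(y)=\int P\gamma$.

The difference $\ln|\mathcal D|-\frac12\ln\det B$ is a function on $\mathcal M$ with only logarithmic, integrable singularities. Since the density of the diffusion is bounded, the mean modulus of this difference is bounded as $L\to\infty$. Hence $L^{-1}\ln|\mathcal D(z)|\to\Lambda(y)$ in the mean, locally uniformly in $z$.

Now $(2\pi)^{-1}\nabla_z^2\ln|\mathcal D|$ counts the eigenvalues. Their density per unit length, integrated against any smooth function of compact support, therefore converges to the non-random limit

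$$
\nu(z)=\frac{1}{2\pi}\Lambda''(y). \tag{11}
$$

It remains to evaluate $\Lambda$. Apply the differential operator (9) to the singular function $f=\sum_j\ln(1-\mu_j)$. From (8),

$$
\mathcal Lf=-\sum_j\Big\{\frac2\beta\chi_j+2(1+\mu_j)\Big[\sum_{k\ne j}\frac{\chi_j}{\mu_j-\mu_k}-y-(N-1)(w-v)\mu_j\Big]\Big\}.
$$

Symmetrizing the double sum gives

$$
2\sum_{j\ne k}\frac{(1+\mu_j)\chi_j}{\mu_j-\mu_k}=2vN(N-1)+(w-v)\big[2(N-1)(m_1+m_2)+m_1^2-m_2\big],
$$

and therefore

$$
\gamma=Ny-\tfrac12\mathcal Lf+\text{const}. \tag{12}
$$

By (9), $P\mathcal Lf=-\frac2\beta\sum_j\partial_j[(1+\mu_j)\chi_jP]$. Its integral is a boundary term at $\mu_j=1$. Since $d\theta_j/d\mu_j=4vb/\chi_j$, we obtain

$$
\Lambda(y)=Ny+\frac{8vb}{\beta}\,\rho+\text{const}. \tag{13}
$$

Combining (11) and (13), and using $s=\beta y/4vb$, we reach the main result. **For every $N\ge1$, $\beta\in\{1,2\}$, $\tau<\tau_n$ and $z\in\mathbb C$,**

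$$
\boxed{\;\nu(z)=\nu_{\rm mf}\,\frac\beta b\,\frac{\partial^3}{\partial s^2\,\partial\Theta}\ln Z_N(s,\Theta)\;} \tag{14}
$$

For $\beta=2$ this is an elementary function, since (10) is then a Toeplitz determinant:

$$
Z_N=N!\,\det\left[\frac{1-e^{-[s+i(j-k)]\Theta}}{s+i(j-k)}\right]_{j,k=1}^N .
$$

Because $\nu\ge0$, the function $\rho$ is convex in $s$. It also tends to zero as $s\to\infty$, and so does $\partial_s\rho$. The fraction of eigenvalues with imaginary part above $y$ is thus

$$
\mathcal F(y)=\frac1{\nu_0}\int_y^\infty\nu\,dy'=-\frac1N\,\partial_s\partial_\Theta\ln Z_N . \tag{15}
$$

Translating the arc shows that the density at $\theta=0$ is $\rho+Ns$. Reflecting it then gives $\rho(-s)=\rho(s)+Ns$. Hence $\nu$ is even in $y$ and satisfies the sum rule $\int\nu\,dy=\nu_0$.

## 3 Tail States

For $\kappa>1$ and large $N$, the force detaches the gas from the end $\theta=\Theta$. According to (13), the tail of the DoS is then governed by the probability of finding a single charge there. We evaluate this probability as $N\to\infty$ at fixed $\kappa$ and $b$, in the manner used for other β-ensembles in Ref. [14].

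### 3.1 Background: The Gas on the Full Circle

Consider first $n$ charges on $[0,2\pi]$, and put $\lambda=\beta/2$ and $\sigma=s/\lambda n$. The estimates in this subsection are uniform for $\sigma$ in compact subsets of $(0,\infty)$. The partition function is the Morris integral [15],

$$
Z_n(s,2\pi)=(2\pi e^{-\pi s})^n\prod_{j=0}^{n-1}\frac{\Gamma(1+j\lambda)\,\Gamma(1+(j+1)\lambda)}{|\Gamma(1+j\lambda+is)|^2\,\Gamma(1+\lambda)} . \tag{16}
$$

We first bound the fluctuations. By (16), $\partial_s^2\ln Z_n=O(1)$, so $\sum_j\theta_j=n\bar\theta$ has bounded variance and bounded centred exponential moments.

In the ordered sector, minus the logarithm of the Gibbs weight has a Hessian of at least $\frac\beta4\sum_{j<k}(\delta\theta_j-\delta\theta_k)^2$. By Prékopa's theorem, the joint density of the variables $\theta_j-\bar\theta$ is a Gaussian of variance $4/\beta n$ times a log-concave function. Lipschitz functions of these variables therefore obey Gaussian concentration [16].

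For a periodic function $f$, replacing $\theta_j$ by $\theta_j-\bar\theta+\langle\bar\theta\rangle$ changes $\sum_jf(\theta_j)$ by at most $n\|f'\|_\infty|\bar\theta-\langle\bar\theta\rangle|$. It follows that $\sum_jf(\theta_j)$ has variance $O(\|f'\|_\infty^2)$, and that its centred exponential moments are bounded in $n$.

To find the mean density, let $G(\theta)=\sum_j\cot\frac{\theta-\theta_j}2$ and $m=\sigma-\langle G\rangle/n$. Integrate by parts with the vector field $\cot\frac{\theta-\theta_j}2-\cot\frac\theta2$, which vanishes at $\theta_j=0$ and $2\pi$. The addition formula for the cotangent gives the exact loop equation

$$
m^2-R^2=-\frac{2\epsilon}{n}\,m'-\frac{\langle G^2\rangle-\langle G\rangle^2}{n^2},\qquad R(\theta)=\sqrt{\sigma^2-1-2\sigma\cot\tfrac\theta2}. \tag{17}
$$

For $\operatorname{Im}\theta=\eta\in(0,1]$, choose $R$ in the first quadrant. The right-hand side is $O(n^{-1}\eta^{-4})$, while $\operatorname{Im}m\ge\tanh(\eta/2)$. Hence $m-R=O(n^{-1}\eta^{-5})$.

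The limiting density is therefore

$$
\varrho(\theta)=\frac1{2\pi}\sqrt{1-\sigma^2+2\sigma\cot\tfrac\theta2},\qquad 0<\theta<\Theta_*=4\arctan\frac1\sigma .
$$

Let $\mathcal N=\sum_j\delta_{\theta_j}-n\varrho$. Expanding $G$ in a Fourier series at $\eta=1/k$ gives

$$
\big\langle|\mathcal N(e^{ik\theta})|^2\big\rangle=O(k^{10}). \tag{18}
$$

One more iteration of (17) gives, away from the real axis,

$$
\langle G\rangle=n(\sigma-R)+\epsilon R'/R+O(1/n). \tag{19}
$$

The mean potential $U(\theta)=\int\ln|2\sin\frac{\theta-\theta'}2|\,\varrho(\theta')\,d\theta'$ satisfies $2U'=\sigma-\operatorname{Re}R$. Thus $2U=\sigma\theta-I(\theta)+C$, where $I=0$ on the support and $I=\int_{\Theta_*}^\theta R\,d\theta'>0$ beyond it. Inverting (17) and integrating, we find

$$
\begin{aligned}
\theta&=2\pi+2\arctan(R-\sigma)-2\arctan(R+\sigma),\\
I&=\ln\frac{M_-}{M_+}+2\sigma\,[\arctan(R-\sigma)+\arctan(R+\sigma)],\qquad M_\pm=1+(R\pm\sigma)^2 .
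\end{aligned} \tag{20}
$$

As $\operatorname{Im}\theta\to\infty$ we have $R\to\sigma+i$ and $2U-\operatorname{Im}\theta\to0$. This fixes $C=2\sigma\arctan\sigma-\pi\sigma-\ln(1+\sigma^2)$. The same constant appears when Stirling's formula is applied to (16):

$$
\frac{Z_n(s,2\pi)}{Z_{n+1}(s,2\pi)}=\frac{\Gamma(1+\lambda)}{2\pi}\,\frac{\sqrt{1+\sigma^2}}{(n\lambda)^\lambda}\,e^{-n\lambda C}\,[1+o(1)]. \tag{21}
$$

Finally, let $X(\theta)=\sum_{j=1}^n\ln|2\sin\frac{\theta-\theta_j}2|$. The density of a gas of $n+1$ charges is $(n+1)e^{-s\theta}\langle e^{\beta X(\theta)}\rangle$ times the ratio (21). Now $X(\theta)\le X(\theta+i\eta)$, and the right-hand side is a smooth linear statistic. Applying the exponential bound and then letting $\eta\to0$, we see that this density is at most $e^{-n\lambda I(\theta)+o(n)}$. Therefore, for each $\delta>0$,

$$
\operatorname{Prob}(\theta_{\max}>\Theta_*+\delta)=O(e^{-c_\delta n}),\qquad c_\delta>0. \tag{22}
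$$

### 3.2 Exponent and Prefactor

For $\kappa>1$ we have $\Theta>\Theta_*$. Taking $n=N-1$, with averages on the full circle,

$$
\rho=Ne^{-s\Theta}\,\frac{Z_n(s,2\pi)}{Z_N(s,\Theta)}\,\big\langle e^{\beta X(\Theta)}\,\mathbf 1_{\theta_{\max}\le\Theta}\big\rangle . \tag{23}
$$

By (22), $Z_N(s,\Theta)$ may be replaced by $Z_N(s,2\pi)$.

We may also restrict the average to $\theta_{\max}\le\Theta'$, for a fixed $\Theta'\in(\Theta_*,\Theta)$. To see this, bound the logarithm in $X$ from above by a smooth periodic function which agrees with it on $[0,\Theta']$. The Cauchy–Schwarz inequality and (22) show that the discarded part is exponentially small compared with $e^{\beta nU(\Theta)}$.

In the coordinate $\tan(\theta/2-\Theta'/4)$, the restricted gas is an ordinary β-ensemble on a compact interval. Its potential is analytic and has an expansion in $1/n$. Its equilibrium measure occupies one interval, with a generic hard edge and a generic soft edge, and $I>0$ outside that interval.

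Under these conditions, Borot and Guionnet [17, Proposition 1.1] prove that the $k$th cumulant of the resolvent has an expansion in $1/n$ beginning at order $n^{2-k}$. Thus $X(\Theta)$ is asymptotically Gaussian, and (19) extends to real $\theta\in(\Theta',2\pi)$. The limiting covariance has the universal one-interval form [15,17], which in our variables reads

$$
\operatorname{Cov}[G(\theta_1),G(\theta_2)]\to-\frac8\beta\,\partial_{\theta_1}\partial_{\theta_2}\ln[R(\theta_1)+R(\theta_2)].
$$

We now integrate $X'=G/2$ symmetrically from $\pm i\infty$, where $R=\sigma\pm i$. This gives

$$
\langle X\rangle=nU+\frac\epsilon2\ln\frac R{\sqrt{1+\sigma^2}}+o(1),\qquad
\operatorname{Var}X\to\frac2\beta\ln\frac{M_+}{4R\,\sigma^{1/2}(1+\sigma^2)^{1/4}} .
$$

The exponential moments are bounded, so the average in (23) equals $\exp[\beta\langle X\rangle+\frac12\beta^2\operatorname{Var}X+o(1)]$.

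It remains to replace $\sigma=s/\lambda n$ by $s/\lambda N=\kappa/b$. This turns $nI$ into $NI-(I-\sigma\partial_\sigma I)+O(1/N)$. By (20), $I-\sigma\partial_\sigma I=\ln(M_-/M_+)$ at fixed $\theta$. Combining these expressions with (21),

$$
\rho=\frac{N\,\Gamma(1+\lambda)}{2\pi}\,R\left[\frac{M_+M_-}{16\lambda N\sigma R^3}\right]^\lambda e^{-\lambda NI}\,[1+o(1)]. \tag{24}
$$

To express this in physical variables, put

$$
u=\sqrt{\frac{\kappa-1}{\kappa+b^2}},\qquad p=\sqrt{(\kappa-1)(\kappa+b^2)} .
$$

At $\theta=\Theta$ one has $R=p/b$ and $M_\pm=\kappa(\kappa+b^2)(1\pm u)^2/b^2$. The sum of arctangents in $I$ equals $2\arctan bu$, and $\partial_s(\lambda NI)=4\arctan bu$.

Eq. (14) requires two derivatives of (24), which we justify as follows. A fixed real shift $s\mapsto s+a$ changes the potential at order $1/N$, so (24) still applies. Hence $\rho(s+a)/\rho(s)\to e^{-4a\arctan bu}$.

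This ratio is the quotient of two moment generating functions of $\sum_j\theta_j$, with and without a charge held at $\Theta$. Centre both at the same value. The denominator converges to a Gaussian generating function by (16) and (22), so the numerator also converges for every real $a$. Moment generating functions which converge on the real line converge together with their derivatives. Thus $\partial_s^2\rho/\rho\to16\arctan^2bu$.

We conclude that, **for fixed $\kappa>1$ and fixed $\tau/\tau_n<1$, as $N\to\infty$,**

$$
\boxed{\;
\begin{aligned}
\frac{\nu(z)}{\nu_{\rm mf}}&=\frac{8\beta N\,\Gamma(1+\beta/2)}{\pi b^2}\;p\,\arctan^2(bu)\left[\frac{\kappa(1+b^2)^2}{8\beta Np^3}\right]^{\beta/2}e^{-S}\,[1+o(1)],\\
S&=2\beta N\left[\frac\kappa b\arctan bu-\operatorname{artanh}u\right].
\end{aligned}\;} \tag{25}
$$

### 3.3 Comparison with the Instanton in Dimensions $d<4$

In the diffusive regime $b\gg1$, the exponent in (25) becomes

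$$
S\simeq\beta g\left[\kappa\arctan\sqrt{\kappa-1}-\sqrt{\kappa-1}\right]\simeq\frac\beta2\,S_{\rm inst}. \tag{26}
$$

For $\beta=2$ this reproduces (1), including its coefficient. For $\beta=1$ the exponent is half as large, so tail states are exponentially more numerous than (1) predicts.

The factor of two can be traced within the field theory. In the notation of Ref. [4], whose Pauli matrices act in the Hermitization and charge-conjugation spaces, the action for the scalar potential is

$$
S[Q]=-\frac{\pi\nu_0}8\int d\mathbf r\,\operatorname{str}\Big[D(\nabla Q)^2+4y\,\sigma_1Q+\frac1{\tau_n}(\sigma_1Q)^2\Big].
$$

The field obeys $Q^2=\mathbb I$ and, in the boson–boson block, $Q=\Sigma Q^{\mathsf T}\Sigma$ with $\Sigma=\sigma_1\otimes\sigma_1^{\rm cc}$. In this block, both the mean-field solution $Q_{\rm mf}$ and the bounce $Q_{\rm b}$ of Ref. [4] are combinations of $\sigma_1$ and $\sigma_3\otimes\sigma_3^{\rm cc}$.

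These two matrices commute with the symmetric projector $\Pi=E_{\rm bb}\otimes(1+\Sigma)/2$, which selects half of the block. Therefore

$$
Q=\Pi\,Q_{\rm b}+(1-\Pi)\,Q_{\rm mf} \tag{27}
$$

satisfies both constraints and solves the saddle-point equation. The two halves contribute equally to $S[Q_{\rm b}]$, so (27) has exactly half the action. The construction fails for the vector potential of Ref. [4], whose action contains $\sigma_1\otimes\sigma_3^{\rm cc}$, a matrix that does not commute with $\Pi$.

The saddle (27) exists in every dimension $d<4$ in which the original bounce does. For $d=1$ its action is the exponent (26). We expect it to control the tail for $d=2$ and $3$ as well, but have not proved this.

## 4 The Edge of the Support

Near $\kappa=1$, or when $g$ is of order unity, the action is no longer large. Two convexity properties allow us to treat both regimes. By Prékopa's theorem, $\ln Z_N$ is concave in $\Theta$. By section 2.3, $\partial_\Theta\ln Z_N$ is convex in $s$.

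Pointwise convergence of convex or concave functions to a smooth limit implies convergence of their derivatives. Applying this first in $\Theta$ and then in $s$, we see that the limit of (15) follows from that of the probability

$$
\frac{Z_N(s,\Theta)}{Z_N(s,2\pi)}=\operatorname{Prob}(\theta_{\max}\le\Theta). \tag{28}
$$

### 4.1 Tracy–Widom Profile

Fix $b$, set $\kappa=1+t\,g^{-2/3}$, and take $n=N$ in section 3.1. We compare the gas with the Laguerre ensemble

$$
\mathbb P\propto\prod_{j<k}|\xi_j-\xi_k|^\beta\,e^{-2\beta N\sum_j\xi_j},\qquad \xi_j>0 .
$$

Its limiting density is $\varrho_0=\frac2\pi\sqrt{(1-\xi)/\xi}$ on $[0,1]$. For $\beta=1,2$, the variable $T=(2N)^{2/3}(\xi_{\max}-1)$ converges in law to the Tracy–Widom distribution $F_\beta$ [18]. The comparison uses changes of variables of the kind introduced in Ref. [19]. We give the argument because our gas has a hard edge and its parameters vary with $N$.

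We shall twice use the following form of Le Cam's lemma. Suppose that $d\mathbb P'/d\mathbb P\propto e^\Phi$, and that $\Phi$ is tight under both sequences of measures. Then the normalizing constant is bounded above and below. The densities are also uniformly integrable, since their integral over $\Phi>M$ is $\mathbb P'(\Phi>M)$. Limits under $\mathbb P'$ are therefore obtained by reweighting limits under $\mathbb P$.

First we show that, under $\mathbb P$, the variable $T$ becomes independent of $\mathcal N=\sum_j\delta_{\xi_j}-N\varrho_0$. By Ref. [17], $\mathcal N$ is tight as a functional on analytic functions. Let $\varphi$ be a real polynomial with $\varphi(0)=0$, and substitute $\xi\mapsto\xi+\varphi(\xi)/N$. Outside an event of vanishing probability, this multiplies the density by $e^\Phi$, where

$$
\Phi=\mathcal N(\Xi\varphi)+c_\varphi+o(1),\qquad
\Xi\varphi(\xi)=\beta\int\frac{\varphi(\xi)-\varphi(\xi')}{\xi-\xi'}\,\varrho_0(\xi')\,d\xi'-2\beta\varphi(\xi).
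$$

Here $c_\varphi$ is a constant. The term of order $N$ cancels by the equilibrium condition for $\varrho_0$.

The substitution changes $\mathcal N$ by $O(1)$, so the lemma applies. It changes $T$ by only $O(N^{-1/3})$. Every joint limit therefore satisfies

$$
\big\langle e^{\mathcal N(\Xi\varphi)+c_\varphi}\,h(T)\big\rangle=\langle h(T)\rangle
$$

for bounded continuous $h$. Since $\Xi$ preserves degree, $\Xi\varphi$ runs over all polynomials modulo constants. The conditional Laplace transform of $\mathcal N$ thus does not depend on $T$, which proves the independence.

Next, let $\theta=\zeta(\xi)$ be the increasing map which carries $\varrho_0$ to $\varrho$. The two densities have the same behaviour at each edge. Hence $\zeta$ is analytic, with $\zeta'>0$, near $[0,1+\delta]$ for some $\delta>0$. By (22) we may condition the charges to lie in this interval. Define

$$
K(\xi,\xi')=\ln\frac{2\sin\frac12[\zeta(\xi)-\zeta(\xi')]}{\xi-\xi'} .
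$$

Subtracting the two equilibrium conditions gives $2\int K(\xi,\xi')\varrho_0(\xi')\,d\xi'=\sigma\zeta(\xi)-4\xi+\text{const}$. This holds on $[0,1]$, and beyond it by analyticity. In the variables $\xi_j$, the law $\mathbb P'$ of our gas therefore has $d\mathbb P'/d\mathbb P\propto e^\Phi$, with

$$
\Phi=\frac\beta2\iint K\,d\mathcal N\,d\mathcal N+\Big(1-\frac\beta2\Big)\int\ln\zeta'\,d\mathcal N . \tag{29}
$$

Under $\mathbb P$, this converges to a function of the limit of $\mathcal N$. Under $\mathbb P'$ it is tight, as one sees by extending the kernels smoothly around the circle and using (18). By the lemma and the independence just shown, $T$ has the same limiting law under both measures.

Matching the square-root edges of $\varrho$ and $\varrho_0$ gives $T\simeq c\,(\theta_{\max}-\Theta_*)$, with $c=g^{2/3}(1+b^2)/4b$. Also $c\,(\Theta-\Theta_*)\to t$. Thus, for all real $t$ and $t'$,

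$$
\frac{Z_N(s,\Theta+t'/c)}{Z_N(s,2\pi)}\to F_\beta(t+t'). \tag{30}
$$

Let $q$ be the Hastings–McLeod solution of $q''=tq+2q^3$, with $q\simeq\operatorname{Ai}(t)$ as $t\to+\infty$. Then $(\ln F_2)''=-q^2$ and $(\ln F_1)''=(q'-q^2)/2$ [20]. Inserting (30) into (15), we find that **for every fixed $\tau/\tau_n<1$, as $N\to\infty$,**

$$
\boxed{\;g^{2/3}\mathcal F(y)\to q(t)^2-\epsilon\,q'(t),\qquad \frac{\nu(z)}{\nu_{\rm mf}}\to\frac4\beta\,\frac{d^3}{dt^3}\ln F_\beta(t)\;} \tag{31}
$$

The first limit is locally uniform in $t=g^{2/3}(\kappa-1)$. The second holds after integration over any bounded interval of $t$. The ratio $\tau/\tau_n$ enters only through the scale $g$.

The two ends of the profile provide checks. As $t\to-\infty$, $\ln F_\beta\simeq-\beta|t|^3/24$, and the profile rises to the mean-field value. As $t\to+\infty$ it behaves as

$$
\pi^{-1/2}\,t^{3/4}e^{-\frac23t^{3/2}}\quad(\beta=1),\qquad\qquad \pi^{-1}e^{-\frac43t^{3/2}}\quad(\beta=2).
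$$

These expressions coincide, constants included, with (25) expanded about $\kappa=1$.

### 4.2 Finite Conductance and the Localized Limit

Finally, let $N$ and $b$ tend to infinity together at fixed $g$. This is the scaling regime of the σ-model, now at arbitrary coupling. The missing arc has length $2\pi-\Theta\simeq2g/N$.

For $\beta=2$, Eq. (28) is the probability of a gap next to a jump of the weight on the unit circle. The rescaled correlation kernel converges locally uniformly to the confluent hypergeometric kernel with parameters $(0,is)$ [21, Section 2].

Let $F(\xi)=e^{-\pi s/2}|\Gamma(1+is)|\,\xi e^{-i\xi}\,{}_1F_1(1-is;2;2i\xi)$ be the regular Coulomb wave function. It is real, and

$$
F'+iF=e^{-\pi s/2}|\Gamma(1+is)|\,e^{-i\xi}\,{}_1F_1(1-is;1;2i\xi).
$$

In the variable $\xi=N(2\pi-\theta)/2$, the limiting kernel is therefore

$$
\mathcal K_s(\xi,\xi')=\frac{F(\xi)F'(\xi')-F'(\xi)F(\xi')}{\pi(\xi-\xi')} .
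$$

The convexity argument then gives, for every $g>0$,

$$
\mathcal F(y)\to\frac12\,\partial_s\partial_g\ln\det(1-\mathcal K_s)_{L^2(0,g)}\Big|_{s=g\kappa/2}. \tag{32}
$$

The strongly localized limit is $\tau_n\to\infty$ at fixed $N$ and $s$, and it can be taken directly for both values of $\beta$. The arc closes, and the densities at its two ends are in the ratio $e^{2\pi s}$. Since they also differ by $Ns$, we have $\rho=Ns/(e^{2\pi s}-1)$. Hence

$$
-\partial_s\mathcal F=\pi\,\frac{\pi s\coth\pi s-1}{\sinh^2\pi s}. \tag{33}
$$

This has the form of Fyodorov's distribution of level velocities in a localized wire [22]. The agreement is expected, because to first order the imaginary part of an eigenvalue is $\langle\psi|V|\psi\rangle$. For $N=1$, Eq. (14) gives the same shape for every $\tau/\tau_n$, with $2\pi$ replaced by $\Theta$. It is the shape found for the single-channel Zakharov–Shabat operator in Ref. [8].

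## 5 Conclusions

We have expressed the complex DoS of an isotropic non-Hermitian wire through the free energy of a Coulomb gas on an arc. The edge of the support is the point at which the gas detaches from one end of the arc, and the tail measures the probability that one charge remains there. This description yields the prefactor of the tail, its extension beyond the diffusive regime, the Tracy–Widom profile of the edge, and the crossover to localization. It also shows that the tail exponent depends on the symmetry class.

The exact results concern the model (2), (3). A strictly scalar potential in a physical wire has an additional forward-scattering component common to all channels. That component is absent both here and from the action of Ref. [4], and it could lower the exponent further. Its effect, and a proof that the saddle (27) dominates in two and three dimensions, remain open.
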